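\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\gap}{\textsf{GAP}}
\newcommand{\ggap}{\textsf{Group GAP}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\title{Generalized Assignment of Groups via Three Greedy Runs:\\ A Short Proof of the $\frac16$-Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In {\ggap}, items are packed into $m$ unit bins, and the profit of an item depends on its bin. The items come in groups, and a group yields profit only when it is packed in full. Kulik, Sarpatwar, Schieber and Shachnai (ESA 2019) obtained a $\frac16$-approximation for instances in which no group has size above $\frac m2$. We give a short, self-contained proof of their theorem.

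The difficult step is to collect a third of the optimum of a monotone submodular knapsack problem while using only half of the knapsack. We show that the ordinary greedy algorithm, started from every set of at most two elements, does this: the values of three of its runs add up to at least the optimum. The argument uses only linear estimates, and replaces a six-element enumeration with a case analysis and a four-variable exponential inequality. We also replace the final repacking phase by a two-case induction in which no item is evicted.
\end{abstract}

\section{Introduction}

Many allocation tasks ask where to place objects when space is limited and some locations are worth more than others. The {\em generalized assignment problem} ({\gap}) is the usual model for such tasks: items are packed into bins of bounded capacity, and each packed item earns a profit that depends on its bin. This paper concerns the version with group constraints introduced by Kulik, Sarpatwar, Schieber and Shachnai~\cite{KSSS19}.

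The input to {\ggap} has items $I=\{1,\ldots,n\}$, bins $M=\{1,\ldots,m\}$ of capacity $1$, and a partition $\cG$ of $I$ into non-empty {\em groups}. Item $i$ has size $s_i>0$ and earns $p_{i,j}\ge 0$ in bin $j$; these numbers are rational. We write $s(S)=\sum_{i\in S}s_i$. An {\em assignment} $U=(U_1,\ldots,U_m)$ consists of disjoint sets of items, one for each bin. The {\em load} of bin $j$ is $s(U_j)$, and $U$ is {\em feasible} if no load exceeds $1$. A group is {\em satisfied} if it is contained in $I(U)=\bigcup_j U_j$. The task is to choose a feasible assignment that maximizes the profit earned by the items of satisfied groups. We denote this maximum by $\OPT$.

Video storage is the motivating example in~\cite{KSSS19}. There the bins are servers and a group consists of the segments of one video, which can be offered to viewers only if none of its segments is missing.

\subsection{Prior Work}

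For {\gap} itself, Fleischer et al.~\cite{FGMS11} achieved the ratio $1-e^{-1}$, and Feige and Vondr\'ak~\cite{FV06} improved on it by a small constant.\footnote{A $\rho$-approximation algorithm returns, on every instance, a feasible solution of profit at least $\rho\cdot\OPT$.} Groups make the problem harder. Chen and Zhang~\cite{CZ16} considered profits that do not depend on the bin, and groups of size at most $\delta m$. Assuming $\mathsf{P}\neq\mathsf{NP}$, they excluded any constant ratio for $\delta>\frac23$, and any ratio above $\frac12$ for $\delta>\frac13$. Adany et al.~\cite{AF+16} treated a relative of {\ggap} in which the items of a group must go to distinct bins, and used submodular maximization to choose the groups.

Kulik et al.~\cite{KSSS19} gave a $\frac16$-approximation for {\ggap} with groups of size at most $\frac m2$. They show that the value of the assignment LP is a submodular function of the chosen groups, and select groups of total size at most $\frac m2$ at a loss of a factor $3$. They then round the LP by the method of Shmoys and Tardos~\cite{ST93}, and repair the overloaded bins at a loss of a factor $2$. We know of no other proof of their theorem.

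\subsubsection{Submodular Maximization}

Let $\Omega$ be a finite set. A function $f:2^\Omega\to\mathbb{R}_{\ge0}$ is {\em submodular} if $f(S\cup T)+f(S\cap T)\le f(S)+f(T)$ for all $S,T$, and {\em monotone} if adding elements never decreases it. Write $f_S(T)=f(S\cup T)-f(S)$ and $f_S(e)=f_S(\{e\})$. We use two standard consequences of these properties:
\begin{align}
f(S\cup T)&\le f(S)+f(T), \label{eq:subadd}\\
f_R(T)&\le \sum_{e\in T\setminus S} f_S(e) \qquad\text{whenever } S\subseteq R. \label{eq:marginal}
\end{align}
The first holds because $f(S\cap T)\ge 0$. For the second, add the elements of $T\setminus R$ to $R$ one at a time. Each $e$ contributes at most $f_S(e)$, and the remaining terms of the sum are non-negative.

Sviridenko~\cite{S04} showed that the greedy algorithm, started from every set of at most three elements, is a $(1-e^{-1})$-approximation for maximizing such a function under a knapsack constraint. Feldman, Nutov and Shoham~\cite{FNS20} and Kulik, Schwartz and Shachnai~\cite{KSS21} reduced three to two. In these results the algorithm and the optimum have the same capacity. In the {\em reserved capacity} problem of~\cite{KSSS19} the algorithm has only half as much, and applying them as a black box gives the ratio $(1-e^{-1})/3$ instead of $\frac13$.

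\subsection{Contribution and Techniques}

We prove the theorem of~\cite{KSSS19} in full (Theorem~\ref{thm:main}). The outline of the algorithm and the intermediate statements are due to that paper. Our contribution is in the proofs, chiefly those of the two steps that lose profit.

\paragraph{Selecting the groups.}
The proof in~\cite{KSSS19} guesses the six most valuable elements of an optimal solution and distinguishes three cases. It relies on an exponential bound for the greedy algorithm, on a second greedy guarantee from~\cite{LB10}, and on a four-variable inequality proved by calculus. We need none of these. We distribute the {\em largest} elements of the optimum among three starting sets, and compare the three greedy runs with one another. Whatever the best of these runs misses from the rest of the optimum is covered by the gains of the other two. The algorithm is the one in~\cite{FNS20,KSS21}, run with half the capacity, and the number of oracle calls falls from $O(|\Omega|^8)$ to $O(|\Omega|^4)$.

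Two ingredients of this argument have precedents. The starting sets are formed by Graham's rule~\cite{G69}, which~\cite{KSSS19} applies with two sets (splitting into three only in its corner cases). Setting aside a largest element of the optimum, and bounding the greedy gain linearly for as long as that element fits, appears in the analysis of Greedy+Max by Yaroslavtsev, Zhou and Avdiukhin~\cite{YZA20}.

\paragraph{Repairing the bins.}
The proof in~\cite{KSSS19} classifies items and bins, applies four kinds of resolution steps in a prescribed order, shows by counting that some step is always available, and finally reinserts the evicted items. We keep its idea of taking the better of two local rearrangements, but merge light sets instead of evicting them. One comparison of sizes then decides which rearrangements to use, and induction completes the proof.

\medskip
We also prove the submodularity of the LP value in a few lines, by applying the classical lattice argument (see Topkis~\cite{T78}) to dual solutions. This avoids the reduction to a theorem on matchings used in~\cite{KSSS19}; results of this kind go back to Shapley~\cite{Sh62}. Only two textbook facts are used without proof (see~\cite{Sch03}):
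\begin{itemize}
\item A feasible and bounded linear program can be solved in polynomial time, and its dual attains the same optimal value.
\item In a bipartite graph, a maximum weight matching can be found in polynomial time, and it weighs at least as much as any fractional matching.
\end{itemize}

\section{Approximation Algorithm}

We begin by stating four tools, and then derive the approximation ratio from them. A group that contains an item of size above $1$ can never be satisfied, so we delete all such groups. From now on $s_i\le 1$ for all $i\in I$, and $s(G)\le\frac m2$ for all $G\in\cG$.

\subsection{Basic Definitions and Tools}

\subsubsection{The Submodular Relaxation}

For $S\subseteq I$, let $\phi(S)$ be the optimal value of the following program, whose variables are $x_{i,j}\ge0$ for $i\in S$ and $j\in M$.
\begin{alignat*}{3}
\LP(S):\quad &\text{maximize}\quad && p\cdot x=\sum_{i\in S}\sum_{j\in M}p_{i,j}x_{i,j}\\
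&\text{subject to}\quad && \sum_{j\in M}x_{i,j}\le 1 &&\qquad \forall i\in S,\\
& && \sum_{i\in S}s_ix_{i,j}\le 1 &&\qquad \forall j\in M.
\end{alignat*}
The function $\phi$ is non-negative and monotone, since variables may be set to zero. Section~\ref{sec:submod} establishes the following.

\begin{theorem}\label{thm:sub}
For all $S,T\subseteq I$ we have $\phi(S\cup T)+\phi(S\cap T)\le\phi(S)+\phi(T)$.
\end{theorem}

For a collection of groups $R\subseteq\cG$, let $I(R)$ be their union and put $\psi(R)=\phi(I(R))$. The groups are disjoint, so the map $R\mapsto I(R)$ preserves unions and intersections. Hence $\psi$ is non-negative, monotone and submodular. We select groups by applying to $\psi$ the next theorem, which is proved in Section~\ref{sec:reserved}.

\begin{theorem}[Reserved capacity]\label{thm:reserved}
Let $f:2^\Omega\to\mathbb{R}_{\ge0}$ be monotone and submodular, and let each $e\in\Omega$ have a size $0<s_e\le\frac m2$.\footnote{The statement in~\cite{KSSS19} also allows a set $Z$ of elements of size zero. To cover this, apply the theorem to $S\mapsto f(S\cup Z)$ on $\Omega\setminus Z$ and add $Z$ to the output.} Algorithm~\ref{alg:greedy} evaluates $f$ on $O(|\Omega|^4)$ sets and returns a set $R$ with $s(R)\le\frac m2$, such that $f(R)\ge\frac13 f(O)$ for every $O\subseteq\Omega$ with $s(O)\le m$.
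\end{theorem}

\subsubsection{Solution Types}

An assignment is {\em almost feasible} if it can be made feasible by removing at most one item from each bin. For any assignment $U$, let $p(U)=\sum_{j\in M}\sum_{i\in U_j}p_{i,j}$. The next two theorems take us from an LP solution to an almost feasible assignment, and from there to a feasible one.

\begin{theorem}[Shmoys and Tardos~\cite{ST93}]\label{thm:round}
Let $S\subseteq I$ satisfy $s(S)\le m$, and let $x$ be a feasible solution of $\LP(S)$. An almost feasible assignment $U$ with $I(U)=S$ and $p(U)\ge p\cdot x$ can be computed in polynomial time.
\end{theorem}

\begin{theorem}\label{thm:fill}
From an almost feasible assignment $U$ of total load at most $\frac m2$, one can compute in polynomial time a feasible assignment of the same items whose profit is at least $\frac12p(U)$.
\end{theorem}

Theorem~\ref{thm:fill} is proved in Section~\ref{sec:fill}. For completeness, the Appendix contains a proof of Theorem~\ref{thm:round}.

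\subsection{The Algorithm}

Algorithm~\ref{alg:main} applies these tools in turn.

\begin{algorithm}[ht]
\caption{Approximating {\ggap}}\label{alg:main}
\begin{algorithmic}[1]
\State Run Algorithm~\ref{alg:greedy} with $\Omega=\cG$, $f=\psi$ and sizes $s(G)$, and call its output $R$.
\State Compute an optimal solution $x$ of $\LP(I(R))$.
\State Round $x$ to an almost feasible assignment $U$ of $I(R)$ by Theorem~\ref{thm:round}.
\State Return the feasible assignment obtained from $U$ by Theorem~\ref{thm:fill}.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
On {\ggap} instances in which every group has size at most $\frac m2$, Algorithm~\ref{alg:main} runs in deterministic polynomial time and returns a feasible assignment of profit at least $\frac16\OPT$.
\end{theorem}

\begin{proof}
Evaluating $\psi$ amounts to solving one LP, so every step takes polynomial time. Let $O\subseteq\cG$ consist of the groups satisfied by an optimal assignment. Their total size is at most $m$, and their placement is a solution of $\LP(I(O))$, so $\psi(O)\ge\OPT$. Theorem~\ref{thm:reserved} gives $s(I(R))\le\frac m2$ and $p\cdot x=\psi(R)\ge\frac13\OPT$. By Theorems~\ref{thm:round} and~\ref{thm:fill}, the output is feasible and packs exactly the items of $I(R)$. Thus it satisfies every group in $R$, and its profit is at least $\frac12\,p\cdot x\ge\frac16\OPT$.
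\end{proof}

\section{Submodularity}\label{sec:submod}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
By duality, $\phi(S)$ is the minimum of $\sum_{i\in S}u_i+\sum_{j\in M}\lambda_j$ over all $u,\lambda\ge0$ such that
\[
u_i+s_i\lambda_j\ge p_{i,j}\qquad\forall i\in S,\ j\in M.
\]
Take optimal dual solutions $(u,\lambda)$ for $S$ and $(v,\mu)$ for $T$, and form two new ones.
\begin{itemize}
\item For $S\cup T$, give bin $j$ the value $\max(\lambda_j,\mu_j)$. Give item $i$ the value $u_i$ if $i\in S\setminus T$, the value $v_i$ if $i\in T\setminus S$, and $\min(u_i,v_i)$ if $i\in S\cap T$.
\item For $S\cap T$, give bin $j$ the value $\min(\lambda_j,\mu_j)$ and item $i$ the value $\max(u_i,v_i)$.
\end{itemize}
In both, the left side of the constraint for $(i,j)$ is at least $u_i+s_i\lambda_j$ with $i\in S$, or at least $v_i+s_i\mu_j$ with $i\in T$. So both are feasible. Their values add up to $\phi(S)+\phi(T)$, which is therefore at least $\phi(S\cup T)+\phi(S\cap T)$.
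\end{proof}

\section{Submodular Optimization with Reserved Capacity}\label{sec:reserved}

We turn to Theorem~\ref{thm:reserved}. Given a set $S\subseteq\Omega$, say that an element $e\notin S$ {\em fits} if $s(S)+s_e\le\frac m2$, and call $f_S(e)/s_e$ its {\em density}.

\begin{algorithm}[ht]
\caption{Greedy from at most two elements}\label{alg:greedy}
\begin{algorithmic}[1]
\Procedure{Greedy}{$B$}
\State $S\gets B$
\While{some element of $\Omega\setminus S$ fits}
\State Add to $S$ an element of maximum density among those that fit.
\EndWhile
\State \Return $S$
\EndProcedure
\State Run \textsc{Greedy}$(B)$ for every $B\subseteq\Omega$ with $|B|\le2$ and $s(B)\le\frac m2$.
\State \Return a resulting set of maximum value.
\end{algorithmic}
\end{algorithm}

The analysis looks at only three of the runs. Their starting sets are supplied by the following lemma, which we prove after the theorem.

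\begin{lemma}\label{lem:split}
Every $O\subseteq\Omega$ with $s(O)\le m$ has a partition into sets $B_1,B_2,B_3,T$, possibly empty, such that for $k=1,2,3$,
\[
|B_k|\le2,\qquad s(B_k)\le\tfrac m2,\qquad\text{and}\qquad s_e\le\tfrac12 s(B_k)\ \text{ for all } e\in T.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:reserved}]
There are $O(|\Omega|^2)$ runs. Each makes $O(|\Omega|^2)$ evaluations and returns a set of size at most $\frac m2$. Partition $O$ as in Lemma~\ref{lem:split}, and let $R_k=\textsc{Greedy}(B_k)$. The algorithm computes all three sets $R_k$, so it suffices to show that
\[
f(O)\le f(R_1)+f(R_2)+f(R_3).
\]
Number the runs so that $\Delta=f_{R_3}(T)$ is the smallest of the three values $f_{R_k}(T)$. Since $O\subseteq B_1\cup B_2\cup(R_3\cup T)$, monotonicity and~\eqref{eq:subadd} give
\[
f(O)\le f(B_1)+f(B_2)+f(R_3)+\Delta .
\]
It remains to show that the first two runs together gain at least $\Delta$ over their starting values. This is clear if $\Delta=0$, so assume $\Delta>0$. In particular $T\ne\emptyset$.

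Put $c=\frac12(m-s(B_3))$. Fix $k\in\{1,2\}$, and suppose that the run from $B_k$ has reached a set $S$ with $s(S)\le c$. Every element of $T\setminus S$ fits, because its size is at most $\frac12s(B_3)$. Moreover $S\subseteq R_k$, so by~\eqref{eq:marginal},
\[
\sum_{e\in T\setminus S}f_S(e)\ \ge\ f_{R_k}(T)\ \ge\ \Delta .
\]
Hence some element of $T\setminus S$ has density at least $\Delta/s(T)$. The run therefore keeps adding elements of at least this density until its size exceeds $c$, and so
\[
f(R_k)-f(B_k)\ \ge\ \bigl(c-s(B_k)\bigr)\frac{\Delta}{s(T)} .
\]
This also holds when $s(B_k)>c$, as the right side is then negative. Finally,
\[
\bigl(c-s(B_1)\bigr)+\bigl(c-s(B_2)\bigr)=m-s(B_1)-s(B_2)-s(B_3)\ \ge\ s(T),
\]
so the two gains add up to at least $\Delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Begin with three empty sets and scan $O$ from its largest element to its smallest. On reaching $e$, choose a set $B_k$ of minimum total size. If it has fewer than two elements, add $e$ to it; otherwise end the scan. Let $T$ consist of the elements that were not placed.

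If $e$ is added to an empty set, that set gets size $s_e\le\frac m2$. If it is added to a non-empty set $B_k$, then just before the addition $s_e\le s(B_k)$, and so
\[
2\bigl(s(B_k)+s_e\bigr)\le 3s(B_k)+s_e\le s(B_1)+s(B_2)+s(B_3)+s_e\le m .
\]
Thus no set grows beyond $\frac m2$. If $T$ is not empty, the lightest set has two elements, each at least as large as any $e\in T$. Hence all three sets have size at least $2s_e$.
\end{proof}

\section{Filling Phase}\label{sec:fill}

We repair an overloaded bin with the help of one or two bins that are less than half full. A second helper is taken only when the three bins together have load above $\frac32$, so the average load of the other bins stays at most $\frac12$.

\begin{proof}[Proof of Theorem~\ref{thm:fill}]
We use induction on the number of bins. If $U$ is feasible there is nothing to do, so let $j$ be a bin with $s(U_j)>1$. Since $U$ is almost feasible and no item is larger than $1$, the set $U_j$ splits into two parts of size at most $1$, namely one item and the rest. Call the larger part $A$ and the other $B$, so that $s(A)>\frac12$. As the average load is at most $\frac12$, some bin $k$ has $s(U_k)<\frac12$. We now choose a set $K$ of bins and two feasible arrangements of their contents.

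\medskip\noindent
{\bf Case 1:} $s(B)+s(U_k)\le1$. Take $K=\{j,k\}$ and the arrangements
\[
\begin{array}{l|cc}
 & \text{bin } j & \text{bin } k\\ \hline
\text{first} & A & B\cup U_k\\
\text{second} & B\cup U_k & A
\end{array}
\]

\noindent
{\bf Case 2:} $s(B)+s(U_k)>1$. Then $s(U_j)+s(U_k)>\frac32$. By averaging again, there is a third bin $\ell$ with $s(U_\ell)<\frac12$, and so $s(U_k\cup U_\ell)<1$. Take $K=\{j,k,\ell\}$ and the arrangements
\[
\begin{array}{l|ccc}
 & \text{bin } j & \text{bin } k & \text{bin } \ell\\ \hline
\text{first} & A & U_k\cup U_\ell & B\\
\text{second} & B & A & U_k\cup U_\ell
\end{array}
\]

In either case, every item in the bins of $K$ keeps its bin in at least one of the two arrangements. Profits are non-negative, so the better arrangement earns at least half of what these items earned in $U$. We use it for the bins of $K$.

In either case the total load of $K$ exceeds $|K|/2$. The other $m-|K|$ bins therefore have total load less than $(m-|K|)/2$, and the induction hypothesis applies to them. Each round takes polynomial time and disposes of at least two bins.
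\end{proof}

\section{Discussion and Future Work}

We have shown that, with half of the capacity reserved, the greedy algorithm with two guessed elements attains a third of the optimum. This confirms the suggestion in~\cite{KSSS19} that fewer than six guessed elements might be enough.

Both constants are best possible for this algorithm, already for additive functions. The ratio $\frac13$ is tight, as noted in~\cite{KSSS19}: of three elements of size $\frac m3$ and equal value, only one can be chosen. To see that one guessed element is too few, we adapt an example from~\cite{KSS21}. Take four elements of size $\frac m4$ and value $1$, and a fifth of size $\eps m$ and value $5\eps$, where $\eps>0$ is small. Every run that starts from at most one element ends with value $1+5\eps$, while the optimum is $4$.

These examples concern only the selection step. The best ratio for {\ggap} with groups of size at most $\frac m2$ lies between $\frac16$ and the bound $\frac12$ of~\cite{CZ16}, and we do not narrow this gap. Our proof, like the original one, pays the factors $3$ and $2$ separately. It would be interesting to know whether a joint treatment of the two steps loses less.

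\appendix
\section{Appendix}

The argument below is that of Shmoys and Tardos~\cite{ST93}, followed by a step that places the unmatched items.

\begin{proof}[Proof of Theorem~\ref{thm:round}]
For each bin $j$, lay out intervals of lengths $x_{i,j}$, $i\in S$, one after another from $0$, in non-increasing order of $s_i$. For $t=1,\ldots,n$, let $y_{i,j,t}$ be the length of the part of the interval of $i$ that lies in $[t-1,t]$. Join item $i$ to the {\em slot} $(j,t)$ by an edge of weight $p_{i,j}$ whenever $y_{i,j,t}>0$. The values $y$ add up to at most $1$ at each item and at each slot, so they form a fractional matching of weight $p\cdot x$. Compute a maximum weight matching, and put each matched item in the bin of its slot. This earns at least $p\cdot x$.

Suppose item $i$ is matched to a slot $(j,t)$ with $t\ge2$. In the layout of bin $j$, the segment $[t-2,t-1]$ is then covered by intervals of items of size at least $s_i$, so
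\[
s_i\le\sum_{h\in S}s_h\,y_{h,j,t-1}.
\]
Summing over the matched slots of bin $j$ with $t\ge2$ shows that their items have total size at most $\sum_{h\in S}s_hx_{h,j}\le1$. The slot $(j,1)$ holds at most one more item, so the assignment is almost feasible.

Now add the unmatched items of $S$ one by one, each to a bin whose current load is below $1$. Such a bin exists, since the items placed so far have total size less than $s(S)\le m$. The assignment stays almost feasible, and its profit does not decrease.
\end{proof}

\end{document}
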